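\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
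\title{Howe duality for long-root $\SL_2$ in split $E_6,E_7,E_8$\\
\large Five highest-weight vectors and a Casimir inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Savin has shown that the spherical minimal representation of split real
$E_6$, $E_7$ or $E_8$ gives a one-to-one correspondence between
representations of a long-root $\SL_2(\R)$ and of its centralizer.
We give a shorter proof of his full theorem, treating the three groups
together. One positivity argument for a Casimir operator replaces the
three calculations with Pl\"ucker and pure-spinor equations. A monomial
basis of highest-weight vectors, obtained by Gaussian elimination,
replaces the appeal to branching rules.
\end{abstract}

\section{Introduction}\label{sec:intro}
Fix a split, simply connected algebraic group over $\R$ of type $E_6$,
$E_7$ or $E_8$, with group of real points $H$. We consider the subgroup
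$G_1\simeq\SL_2(\R)$ attached to a long root and its centralizer $G_2$,
which has type $A_5$, $D_6$ or $E_7$. A Cartan involution preserving both
gives connected maximal compact subgroups $K$, $K_1=\SO(2)$ and $K_2$,
and complexified Cartan decompositions $\fh=\fk\oplus\fp$ and
$\fg_i=\fk_i\oplus\fp_i$. We denote by $\Pi$ the Harish--Chandra module
of the spherical minimal representation of $H$.

An irreducible $(\fg_1,K_1)$-module $\pi$, with contragredient
$\pi^\vee$, has as its big theta lift the space of coinvariants
\[
 \Theta(\pi)=(\Pi\otimes\pi^\vee)_{(\fg_1,K_1)}.
\]
Equivalently, the maximal $\pi$-isotypic quotient of $\Pi$ is
$\pi\boxtimes\Theta(\pi)$. Exchanging the two groups defines the reverse
lift $\Theta(\rho)$ of an irreducible $(\fg_2,K_2)$-module $\rho$.

Our aim is to simplify the proof of Savin's duality theorem for these
lifts \cite[Theorem~1.1]{S26}. Like him, we work with the commutative
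ring $R=\gr\Pi$, which is generated by $R_1=\fp$. The circle $K_1$ has
weights $-2,\ldots,2$ on $\fp$, and sorting them by sign gives
\begin{equation}\label{eq:signs}
 \fp=\fp_{<0}\oplus\fp_2\oplus\fp_{>0}.
\end{equation}
We need only two facts about $R$. The first is that its
$K_2$-highest-weight vectors span a polynomial ring
$\C[f_{-2},f_{-1},f_0,f_1,f_2]$, where $f_j\in\fp$ has circle weight $j$.
The second is the inclusion
\begin{equation}\label{eq:mixed}
 \fp_{<0}\cdot\fp_{>0}\subset\fp_2\cdot\fp\qquad\text{in }R_2.
\end{equation}
Together they show that a monomial in the $f_j$ which is nonzero modulo
$\fp_2$ involves only $f_1,f_2$ or only $f_{-1},f_{-2}$.
For $r\geq0$ let $\sigma_{\pm r}$ be the $K_2$-type generated by
$f_{\pm1}^r$. These are the \emph{relevant types} of \cite{S26}, with
the same indexing; see Section~\ref{sec:forward}.

\begin{theorem}[Savin]\label{thm:main}
Let $\pi$ be an irreducible $(\fg_1,K_1)$-module, and let $k$ be any
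weight of $\pi$ with $|k|$ minimal.
\begin{enumerate}
\item The module $\Theta(\pi)$ is nonzero, has finite length, and is
generated by one copy of $\sigma_k$. It has a unique irreducible quotient
$\theta(\pi)$. This quotient contains $\sigma_k$ exactly once and
contains no $\sigma_l$ with $|l|<|k|$.
\item The module $\Theta(\theta(\pi))$ has a unique irreducible quotient,
namely $\pi$.
\item The map $\pi\mapsto\theta(\pi)$ is a bijection from the irreducible
$(\fg_1,K_1)$-modules to the irreducible $(\fg_2,K_2)$-modules occurring
in the correspondence, and
\[
 \dim\Hom_{(\fg_1,K_1)\times(\fg_2,K_2)}
       (\Pi,\pi\boxtimes\theta(\pi))=1.
\]
\end{enumerate}
\end{theorem}

The main work in \cite{S26} is to determine the scheme defined by
$R/(\fp_2)$. This occupies Sections~6--8 there, one for each group, and
is done by specializing the equations of a Lagrangian Grassmannian, a
Grassmannian and a spinor variety. The inclusion \eqref{eq:mixed} is one
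outcome of those calculations. Our contribution is to prove it without
coordinates or cases, and to show that no other relation is needed once
the highest-weight vectors are known. The geometry of the linear section
plays no part in our proof.

The other ideas come from earlier work. The plan of lifting compact types
through $R$, and the statements of Corollary~\ref{cor:forward} and
Theorem~\ref{thm:reverse}, are from \cite{S26}. The final step is
Savin's ping-pong of types \cite{S25,S26}, whose $p$-adic predecessor is
due to Gan--Savin \cite{GS}. Filtered generation and the finite length of
these lifts also appear in Loke--Savin \cite{LS26}. Our first fact is a
multiplicative form of the branching rule \cite[Proposition~5.1]{LS19}
quoted in \cite{S26}. We prove it by the classical argument for
polynomials on spaces of matrices; see Schmid \cite{Schmid} and Howe
\cite{Howe}. The description of the Cartan square as a Casimir
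eigenspace, on which our proof of \eqref{eq:mixed} rests, goes back to
Kostant; see Lichtenstein \cite{Lich}.

Besides the structure of the groups and textbook representation theory,
we assume two results, both also assumed in \cite{S26}. They are the
description of $\gr\Pi$ recalled in Section~\ref{sec:setup}, and the
fact that a finitely generated admissible $(\fg_2,K_2)$-module has
finite length \cite[Theorem~4.2.1]{Wallach}.

In Section~\ref{sec:setup} we find the highest-weight vectors. The lifts
of $K_1$-types and of $K_2$-types follow in Sections~\ref{sec:forward}
and~\ref{sec:reverse}, and Theorem~\ref{thm:main} in
Section~\ref{sec:pingpong}. The proof of \eqref{eq:mixed} is in
Section~\ref{sec:casimir}.

\section{The dual pairs, the graded model, and highest-weight vectors}
\label{sec:setup}
We recall the standard data, in the conventions of \cite{S26}, and then
determine the $K_2$-highest-weight vectors in $R$.

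\subsection{Circle weights and compact roots}
Under $\fg_1$, the algebra $\fh$ is the sum of $\fg_1$, its centralizer
$\fg_2$, and copies of $\C^2$. Hence the circle weights $\pm2$ occur only
on the two lines that make up $\fp_1$, and the weight-zero part of $\fp$
is $\fp_2$. It also follows that
\begin{equation}\label{eq:short}
 \fk=\fu^-\oplus(\fk_1\oplus\fk_2)\oplus\fu,
 \qquad\text{with circle weights }-1,\ 0,\ 1.
\end{equation}
In particular $\fu$ is abelian. The $K$-module $\fp$ is irreducible;
call its highest weight $\omega$. The table records these data in the
usual coordinates and positive systems for $C_4$, $A_7$ and $D_8$. It
also names four roots $\gamma_1,\ldots,\gamma_4$ occurring in $\fu$.
\begin{center}
\begin{tabular}{c c c c c c}
\toprule
$H$ & $\fk$ & $\fk_2$ & $\fu$ & $\omega$ & $\gamma_i$\\
\midrule
$E_6$ & $\mathfrak{sp}(V\oplus V^*)$ & $\mathfrak{sl}(V)$ & $\Sym^2V$
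 & $\ep_1+\dots+\ep_4$ & $2\ep_i$\\
$E_7$ & $\mathfrak{sl}(V\oplus W)$
 & $\mathfrak{sl}(V)\oplus\mathfrak{sl}(W)$ & $V\otimes W^*$
 & $\ep_1+\dots+\ep_4$ & $\ep_i-\ep_{9-i}$\\
$E_8$ & $\mathfrak{so}(V\oplus V^*)$ & $\mathfrak{sl}(V)$ & $\Lambda^2V$
 & $\frac12(\ep_1+\dots+\ep_8)$ & $\ep_{2i-1}+\ep_{2i}$\\
\bottomrule
\end{tabular}
\end{center}
The spaces $V,W$ have dimension four, except that $\dim V=8$ for $E_8$.
Write the Borel subalgebra of $\fk$ as $\ft\oplus\fn\oplus\fu$, where
$\ft$ is the diagonal Cartan subalgebra and $\fn$ is the sum of the
positive root spaces of $\fk_2$. In each row one sees that:
\begin{enumerate}
\item[(a)] the $\gamma_i$ are mutually orthogonal, $\gamma_1$ is the
highest root of $\fk$, and $\omega=\frac12(\gamma_1+\dots+\gamma_4)$;
\item[(b)] the restriction of a real combination $\sum c_i\gamma_i$ to
$\ft\cap\fk_2$ is dominant exactly when $c_1\geq\dots\geq c_4$, and is
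zero exactly when $c_1=\dots=c_4$.
\end{enumerate}

\subsection{The graded model}
We use the following description of $\Pi$, due to Brylinski--Kostant
\cite{BK}; see also \cite[Section~4]{LS26}. One has
$\Pi|_K=\bigoplus_{d\geq0}V_K(d\omega)$, and the subspaces
$F_d=\bigoplus_{e\leq d}V_K(e\omega)$ satisfy $\fp F_d\subset F_{d+1}$.
As a graded $(\Sym(\fp),K)$-module, $R=\bigoplus_dF_d/F_{d-1}$ is the
coordinate ring of the closure $\widehat X$ of the $K_\C$-orbit of a
highest-weight vector in $\fp^*$. Thus $R$ is a domain, $R_1=\fp$, and
$R_d\simeq V_K(d\omega)$. We fix the spherical vector $v_0$ with symbol
$1\in R_0$. For $x_i\in\fp$, the vector $x_1\cdots x_dv_0$ then has symbol
$x_1\cdots x_d\in R_d$.

\subsection{Five highest-weight vectors}
For $-2\leq j\leq2$ put
\[
 \mu_j=-\omega+\sum_{i=1}^{j+2}\gamma_i.
\]
By (a), $\mu_j$ is obtained from $\omega$ by reflecting in the $\gamma_i$
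with $i>j+2$, so it is a weight of $\fp$. Choose a nonzero vector
$f_j\in\fp$ of this weight. By (b), $\mu_j+\alpha$ is longer than
$\omega$ for every positive root $\alpha$ of $\fk_2$. Therefore $\fn$
kills $f_j$. Each $\gamma_i$ has circle weight $1$, so $f_j$ has circle
weight $j$. In particular
\[
 f_0\in\fp_2,\qquad \fp_1=\C f_{-2}\oplus\C f_2.
\]

\begin{proposition}\label{prop:monomials}
The monomials in $f_{-2},\ldots,f_2$ form a basis of the algebra
$R^{\fn}$ of $\fn$-invariants.
\end{proposition}
\begin{proof}
First consider $\Sym(\fu)$, the ring of polynomial functions on $\fu^*$.
The points of $\fu^*$ are symmetric forms on $V$, bilinear forms on
$V\times W^*$, or alternating forms on $V$. Write them as matrices in
weight bases listed from the highest weight down. The group $\exp\fn$
acts by adding multiples of rows and columns to later ones, with the same
operations on rows and columns in $E_6$ and $E_8$. Gaussian elimination
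thus makes a generic matrix diagonal; in $E_8$ this means block diagonal
with four $2\times2$ blocks. Restriction therefore embeds
$\Sym(\fu)^{\fn}$, $\ft$-equivariantly, in the polynomial ring on the
four diagonal coordinates, whose weights are $\gamma_1,\ldots,\gamma_4$.
By (a) and (b), every weight of $\Sym(\fu)^{\fn}$ has multiplicity one
and equals $\sum m_i\gamma_i$ for integers $m_1\geq\dots\geq m_4\geq0$.

The line $\C f_{-2}^d$ in the irreducible $\fk$-module $R_d$ is stable
under $\fu^-\oplus\fk_1\oplus\fk_2$. By PBW, $R_d$ is a quotient of
$\Sym(\fu)\otimes\C f_{-2}^d$ as a $(\fk_1\oplus\fk_2)$-module. By
complete reducibility, every weight of $R_d^{\fn}$ has multiplicity one
and is of the form
\[
 \lambda=-d\omega+\sum m_i\gamma_i,\qquad m_1\geq\dots\geq m_4\geq0.
\]
Since $\gamma_1$ is dominant for $\fk$, we have
$(\lambda,\gamma_1)\leq(d\omega,\gamma_1)$, that is, $m_1\leq d$.
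Consequently
\[
 f_{-2}^{\,d-m_1}f_{-1}^{\,m_1-m_2}f_0^{\,m_2-m_3}
 f_1^{\,m_3-m_4}f_2^{\,m_4}
\]
is an element of $R_d^{\fn}$ of weight $\lambda$. It is nonzero because
$R$ is a domain, so it spans that weight space. The same formula shows
that distinct monomials of degree $d$ have distinct weights, which gives
their independence.
\end{proof}

\section{Lifts of the circle characters}\label{sec:forward}
Let $A(k)\subset\Pi$ be the subspace of circle weight $k$. It is a
$(\fg_2,K_2)$-module, and we find explicit generators for it.

\subsection{Relevant types and mixed products}
For $r\geq0$ put $v_{\pm r}=f_{\pm1}^rv_0$. Thus, for every $k\in\Z$,
the vector $v_k\in A(k)$ is a highest-weight vector of type $\sigma_k$.
Since $\omega$ vanishes on $\ft\cap\fk_2$, the highest weights of
$\sigma_{-r}$ and $\sigma_r$ are the restrictions of $r\gamma_1$ and
$-r\gamma_4$. In the three cases this gives
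\[
 \sigma_{-r}=\Sym^{2r}V,\qquad \Sym^rV\otimes\Sym^rW^*,\qquad
 \mathbf S_{(r,r)}V,
\]
and $\sigma_r=\sigma_{-r}^*$, in agreement with \cite[Section~3]{S26}.
The next statement is proved in Section~\ref{sec:casimir}.

\begin{theorem}\label{thm:mixed}
If $x\in\fp_{<0}$ and $y\in\fp_{>0}$, then their product in $R$ lies in
$\fp_2R_1$.
\end{theorem}

\subsection{Generators in the minimal representation}
\begin{corollary}\label{cor:forward}
For $n\geq0$, the $U(\fg_2)$-module $A(\pm n)$ is generated by the vectors
\begin{equation}\label{eq:generators}
 f_{\pm2}^sf_{\pm1}^rv_0,\qquad r,s\geq0,\quad r+2s=n,
\end{equation}
with the same sign throughout. Consequently, a quotient of $A(k)$ that
contains no $\sigma_l$ with $|l|<|k|$ is generated by the image of $v_k$.
\end{corollary}
\begin{proof}
Put $k=\pm n$, and let $A'$ be the submodule generated by
\eqref{eq:generators}. We prove $A(k)\cap F_d\subset A'$ by induction on
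$d$, starting from $F_{-1}=0$. Let $N_d$ be the part of $R_d$ of circle
weight $k$, and let $S\subset N_d$ be the image of $A'\cap F_d$. It
suffices to show that $S=N_d$. As $S$ is $K_2$-stable,
Proposition~\ref{prop:monomials} reduces this to showing that $S$
contains every monomial in the $f_j$ that lies in $N_d$.

By induction $S$ contains $\fp_2N_{d-1}$, which is the weight-$k$ part of
$\fp_2R_{d-1}$. This accounts for the monomials involving $f_0$. By
Theorem~\ref{thm:mixed}, it also accounts for those involving both a
negative and a positive index. The remaining monomials are symbols of
vectors \eqref{eq:generators}. Hence $S=N_d$.

Finally, the generator with $s=0$ is $v_k$. Since $K_2$ fixes $f_{\pm2}$,
each of the others has type $\sigma_{\pm r}$ with $r<|k|$.
\end{proof}

\begin{remark}
In \cite{S26} a type is called relevant if it occurs in $R/(\fp_2)$.
The argument just given shows that every such type is some $\sigma_l$.
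Conversely $f_{\pm1}^r\notin(\fp_2)$: a nonzero vector in $\fp^*$ of the
extremal weight $-\mu_{\pm1}$ is a point of $\widehat X$ at which $\fp_2$
vanishes and $f_{\pm1}$ does not. So the two definitions agree.
\end{remark}

\section{Reverse lifts of the \texorpdfstring{$K_2$}{K2}-types}
\label{sec:reverse}
The same monomials describe $\Pi$ as a module for $(\fg_1,K_1)\times K_2$.
For a $K_2$-type $\tau$, let $B(\tau)\simeq\Hom_{K_2}(\tau,\Pi)$ be the
space of highest-weight vectors of type $\tau$ in $\Pi$. For $w\in\Z$,
let $\C_w$ be the circle character of weight $w$ and put
$I(w)=U(\fg_1)\otimes_{U(\fk_1)}\C_w$.

For $p,q,r\geq0$, let $\tau(p,q,r)$ be the $K_2$-type generated by
$f_{-1}^pf_0^qf_1^r$. If the weight of this monomial is
$\sum c_i\gamma_i$, then $p,q,r$ are the differences $c_i-c_{i+1}$.
By (b), these types are pairwise inequivalent.

\begin{theorem}\label{thm:reverse}
The $K_2$-types of $\Pi$ are the $\tau(p,q,r)$, and
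$B(\tau(p,q,r))\simeq I(r-p)$, with generator $f_{-1}^pf_0^qf_1^rv_0$.
In particular $B(\sigma_k)=U(\fg_1)v_k$.
\end{theorem}
\begin{proof}
The vectors
\[
 f_{-2}^af_2^b\,f_{-1}^pf_0^qf_1^r\,v_0\qquad(a,b,p,q,r\geq0)
\]
are killed by $\fn$, and their symbols form a basis of $R^{\fn}$. By
induction on the degree they form a basis of $\Pi^{\fn}$. Those with
$p,q,r$ fixed therefore form a basis of $B(\tau(p,q,r))$. They are the
images of the PBW basis $f_{-2}^af_2^b\otimes1$ of $I(r-p)$ under the
homomorphism sending $1\otimes1$ to $f_{-1}^pf_0^qf_1^rv_0$.
\end{proof}

\section{Ping-pong and the theta correspondence}\label{sec:pingpong}
We read off the $K_2$-types of $\Theta(\pi)$, and then follow the single
vector $v_k$ through both lifts. A subscript $w$ on a
$(\fg_1,K_1)$-module denotes its space of circle weight $w$.

\subsection{The compact types of the big lift}
\begin{proposition}\label{prop:types}
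For irreducible $\pi$, the $K_2$-module $\Theta(\pi)$ is the direct sum,
with multiplicity one, of the $\tau(p,q,r)$ for which $r-p$ is a weight
of $\pi$. In particular $\sigma_l$ occurs exactly when $l$ is a weight
of $\pi$.
\end{proposition}
\begin{proof}
Put $w=r-p$. By Theorem~\ref{thm:reverse}, the multiplicity space of
$\tau(p,q,r)$ in $\Theta(\pi)$ is
\[
 (I(w)\otimes\pi^\vee)_{(\fg_1,K_1)}
   \simeq(\C_w\otimes\pi^\vee)_{K_1}\simeq(\pi_w)^*.
\]
Since $\fg_1=\mathfrak{sl}_2$ and $\pi$ is irreducible, $\dim\pi_w\leq1$.
\end{proof}

\subsection{The forward and return lifts}
Suppose that a $(\fg_i,K_i)$-module is generated by a $K_i$-type of
multiplicity one. No proper submodule contains that type, so neither does
the sum of all proper submodules. The module therefore has a unique
irreducible quotient, and the type survives in it. We use this twice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
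(1) By Proposition~\ref{prop:types}, $\Theta(\pi)$ is admissible,
contains $\sigma_k$ once, and contains no $\sigma_l$ with $|l|<|k|$.
The surjection $\Pi\to\pi\boxtimes\Theta(\pi)$ maps $A(k)$ onto
$\pi_k\otimes\Theta(\pi)\simeq\Theta(\pi)$. By
Corollary~\ref{cor:forward}, $\Theta(\pi)$ is generated by the image of
$v_k$, and hence by its one copy of $\sigma_k$. Being finitely generated
and admissible, it has finite length. The observation above gives the
unique irreducible quotient $\rho=\theta(\pi)$ and the stated
multiplicities.

(2) Let $\eta$ span the line of highest-weight vectors of type $\sigma_k$
in $\rho$. The surjection $\Pi\to\Theta(\rho)\boxtimes\rho$ sends $v_k$ to
$\xi\otimes\eta$ for some $\xi\in\Theta(\rho)_k$, and it restricts to
surjections
\[
 B(\sigma_k)\twoheadrightarrow\Theta(\rho)\otimes\eta,
 \qquad
 A(k)\twoheadrightarrow\Theta(\rho)_k\otimes\rho.
\]
By Theorem~\ref{thm:reverse}, the first shows that $\xi$ generates
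$\Theta(\rho)$. The target of the second contains no $\sigma_l$ with
$|l|<|k|$. By Corollary~\ref{cor:forward} it equals
$U(\fg_2)(\xi\otimes\eta)=\xi\otimes\rho$, so $\Theta(\rho)_k=\C\xi$.
Now $\pi$ is a quotient of $\Theta(\rho)$, because $\pi\boxtimes\rho$ is
a quotient of $\Pi$. Thus $\xi\neq0$, and by the observation $\pi$ is the
unique irreducible quotient.

(3) Part (2) shows that $\theta$ is injective. Suppose that $\rho'$ is
irreducible and $\Theta(\rho')\neq0$. If $\tau$ is a $K_2$-type of
$\rho'$, then $\Theta(\rho')$ is a quotient of the cyclic module
$B(\tau)$, so it has an irreducible quotient $\pi'$. Then
$\pi'\boxtimes\rho'$ is a quotient of $\Pi$, and $\rho'\simeq\theta(\pi')$
by (1). This proves surjectivity. Finally, the Hom space in the theorem is
$\Hom_{\fg_2,K_2}(\Theta(\pi),\theta(\pi))$, which is one-dimensional by
(1) and Schur's lemma.
\end{proof}

\section{The mixed products}\label{sec:casimir}
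It remains to prove Theorem~\ref{thm:mixed}. The point is that, by
\eqref{eq:short}, an element of $\fk$ changes a circle weight by at most
one, and so cannot carry a negative weight to a positive one.

\subsection{A positive operator}
Give $\fp$ a $K$-invariant Hermitian inner product, and
$\fp\otimes\fp$ the induced one. The decomposition \eqref{eq:signs} is
orthogonal. Let $Z\simeq V_K(2\omega)$ be the Cartan square, the submodule
of $\fp\otimes\fp$ generated by $f_2\otimes f_2$. All its elements are
symmetric tensors. Every highest weight $\lambda$ of $Z^\perp$ is obtained
from $2\omega$ by subtracting a nonempty sum of positive roots.

Let $X_1,X_2,\ldots$ be a basis of the real Lie algebra of $K$,
orthonormal for an invariant inner product. The Casimir element
$C=-\sum X_i^2$ acts on $V_K(\lambda)$ by
$c(\lambda)=(\lambda,\lambda+2\delta)$, where $\delta$ is half the sum of
the positive roots. For the highest weights of $Z^\perp$ we have
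\[
 c(2\omega)-c(\lambda)=(2\omega-\lambda,\ 2\omega+\lambda+2\delta)>0.
\]
Hence the operator
\[
 D=c(2\omega)-C=c(2\omega)-2c(\omega)+2\sum_iX_i\otimes X_i
\]
on $\fp\otimes\fp$ is self-adjoint and positive semidefinite, with kernel
$Z$. By \eqref{eq:short}, each $X_i$ maps $\fp_{<0}$ into
$\fp_{<0}\oplus\fp_2$. Therefore
\begin{equation}\label{eq:gap}
 D(\fp_{<0}\otimes\fp)\ \perp\ \fp_{>0}\otimes\fp.
\end{equation}

\subsection{Splitting a null vector}
\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $\ell$ be a linear form on $R_2$ that vanishes on $\fp_2R_1$. We must
show that it vanishes on $\fp_{<0}\cdot\fp_{>0}$. Multiplication
$\fp\otimes\fp\to R_2\simeq V_K(2\omega)$ is $K$-equivariant, so it kills
$Z^\perp$. Thus there is a tensor $t\in Z$ with
\[
 \ell(xy)=\langle x\otimes y,t\rangle\qquad(x,y\in\fp).
\]
By assumption $t$ is orthogonal to $\fp_2\otimes\fp$, so
\[
 t=t_-+t_+,\qquad t_-\in\fp_{<0}\otimes\fp,\quad
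 t_+\in\fp_{>0}\otimes\fp.
\]
Using \eqref{eq:gap} and $Dt=0$, we get
\[
 \langle Dt_-,t_-\rangle=\langle Dt_-,t\rangle=\langle t_-,Dt\rangle=0.
\]
Since $D$ is positive semidefinite, $t_-$ itself lies in $Z$. It is
therefore symmetric, and so belongs to $\fp_{<0}\otimes\fp_{<0}$. Now both
$t_-$ and $t_+$ are orthogonal to $\fp_{<0}\otimes\fp_{>0}$. Hence $\ell$
vanishes on $\fp_{<0}\cdot\fp_{>0}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} R.~Brylinski and B.~Kostant,
\emph{Minimal representations of $E_6$, $E_7$, and $E_8$ and the
generalized Capelli identity},
Proc. Natl. Acad. Sci. USA \textbf{91} (1994), 2469--2472.

\bibitem{GS} W.~T.~Gan and G.~Savin,
\emph{Howe duality and dichotomy for exceptional theta correspondences},
Invent. Math. \textbf{232} (2023); arXiv:2102.00372.

\bibitem{Howe} R.~Howe,
\emph{Perspectives on invariant theory: Schur duality, multiplicity-free
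actions and beyond}, in The Schur Lectures (1992),
Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem{Lich} W.~Lichtenstein,
\emph{A system of quadrics describing the orbit of the highest weight
vector}, Proc. Amer. Math. Soc. \textbf{84} (1982), 605--608.

\bibitem{LS19} H.~Y.~Loke and G.~Savin,
\emph{Duality for spherical representations in exceptional theta
correspondences}, Trans. Amer. Math. Soc. \textbf{371} (2019);
arXiv:1705.07145.

\bibitem{LS26} H.~Y.~Loke and G.~Savin,
\emph{A finiteness result for split exceptional dual pairs},
arXiv:2610.38222 (2026).

\bibitem{S25} G.~Savin,
\emph{Howe duality for the dual pair $\SL_2(\R)\times F_{4,1}$:
a ping-pong of $K$-types}, arXiv:2508.12534 (2025).

\bibitem{S26} G.~Savin,
\emph{Long-root $\SL_2$ dual pairs in split exceptional groups: Compact
types, cone geometry, and theta correspondence},
arXiv:2611.08716 (2026).

\bibitem{Schmid} W.~Schmid,
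\emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen
R\"aumen}, Invent. Math. \textbf{9} (1969/70), 61--80.

\bibitem{Wallach} N.~R.~Wallach,
\emph{Real Reductive Groups I}, Academic Press, Boston, 1988.
\end{thebibliography}
\end{document}
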